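\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage}
\def\P{\mathcal{P}}
\def\F{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the existence threshold for random posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\P(n,p)$ be the poset formed by keeping each subset of $[n]$ independently with probability $p$ and ordering the surviving sets by inclusion. Falgas-Ravry, Markstr\"om, Treglown and Zhao proved that a fixed poset $P$ appears in $\P(n,p)$ at $p=e^{-(c_\star(P)+o(1))n}$, where $c_\star(P)$ is the value of an entropy optimisation problem.

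We give a short, self-contained proof of their theorem. The proof also shows that, for all $n$ and $p$, the probability that $\P(n,p)$ contains $P$ is at most $pe^{c_\star(P)n}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(P,\leq_P)$ be a finite non-empty poset, and let $\P(n)$ be the family of all subsets of $[n]:=\{1,\dots,n\}$. A map $\phi:P\to\P(n)$ is a \emph{homomorphism} if $x\leq_P y$ implies $\phi(x)\subseteq\phi(y)$. An injective homomorphism is a \emph{copy} of $P$, and the copy is \emph{induced} if, conversely, $\phi(x)\subseteq\phi(y)$ implies $x\leq_P y$. A family of sets \emph{contains} the copy $\phi$ if it includes every set $\phi(x)$.

The random poset $\P(n,p)$ includes each member of $\P(n)$ independently with probability $p$. Its study goes back to R\'enyi~\cite{Renyi}, who found the point at which two comparable sets first appear. Kreuter~\cite{Kreuter} later found the threshold for embedding a fixed distributive lattice with its joins and meets preserved. This paper concerns the corresponding result for arbitrary posets.

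\subsection{The threshold for a fixed poset}
Falgas-Ravry, Markstr\"om, Treglown and Zhao~\cite{FMTZ} associated with each poset $P$ a \emph{critical exponent} $c_\star(P)$, which we recall in Definition~\ref{def:c}, and proved the following. Here \emph{w.h.p.} means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}[{\cite[Theorem 6.4]{FMTZ}}]\label{thm:FMTZ}
Fix a poset $P$ and a constant $c>0$, and put $p=e^{-cn}$.
\begin{enumerate}[(i)]
\item If $c>c_\star(P)$, then w.h.p. $\P(n,p)$ contains no copy of $P$.
\item If $c<c_\star(P)$, then w.h.p. $\P(n,p)$ contains an induced copy of $P$.
\end{enumerate}
\end{theorem}

We give a short proof of a quantitative form of this theorem.

\begin{theorem}\label{thm:main}
For every poset $P$ there is a constant $K>0$ such that the following hold for all $n\geq1$ and $p\in(0,1]$, where $\lambda:=pe^{c_\star(P)n}$.
\begin{enumerate}[(i)]
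\item The probability that $\P(n,p)$ contains a copy of $P$ is at most $\lambda$.
\item If $n>|P|$, the probability that $\P(n,p)$ contains no induced copy of $P$ is at most $n^K/\lambda$.
\end{enumerate}
\end{theorem}

When $p=e^{-cn}$ we have $\lambda=e^{(c_\star(P)-c)n}$, so Theorem~\ref{thm:FMTZ} follows at once. So does the refinement in \cite[Remark 6.7]{FMTZ}, which locates the threshold within a polynomial factor of $e^{-c_\star(P)n}$. Part (i) removes that factor on one side: w.h.p. there is no copy of $P$ as soon as $p=o(e^{-c_\star(P)n})$.

\subsection{Comparison with earlier arguments}
The proof in~\cite{FMTZ}, which is the only previous proof we know of, builds a correspondence between copies of $P$ and partitions of $[n]$ indexed by antichains, and then works out how these partitions behave under restriction to a subposet. Part (i) is proved by sorting copies according to the sizes of the parts, covering the simplex of possible sizes by small balls, and making a first moment estimate on each ball. Part (ii) is proved by perturbing an optimal point of the simplex and applying Janson's inequalities. Our proof differs in three ways.

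First, and most importantly, we prove (i) without counting or classifying copies. We condition on the existence of a copy, select one, and bound its entropy from both sides. Conditioning on an event and then passing to a random coordinate is a known device in information theory; see Csisz\'ar's work on Sanov's theorem~\cite{Csiszar}, and the change of measure method of Gu and Effros as developed by Tyagi and Watanabe~\cite{TW}. Our inequality~\eqref{eq:spread} is a form of the spread condition familiar from~\cite{FKNP}.

Second, in (ii) we reserve $|P|$ points of $[n]$ and place on them the classical representation of $P$ by principal down-sets. This makes all our maps induced copies and allows two of them to meet only at corresponding elements, so no perturbation or continuity argument is needed. What remains is a standard second moment calculation. It corresponds to the overlap estimate in~\cite{FMTZ}, and to the proof of the multivariate covering lemma in information theory~\cite{EM,NEL}.

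Third, we use up-sets instead of antichains, which turns restriction to a subposet into intersection. The resulting description of homomorphisms (Lemma~\ref{lem:columns}) is not new. It appears in a note added in proof to~\cite{FMTZ}, following a suggestion of Huang based on a result of Stanley, where it is used only to count copies in $\P(n)$.

The same matrix viewpoint is common in the study of random codes. In particular, Guruswami, Mosheiff, Resch, Silas and Wootters~\cite{GMRSW} obtain thresholds in this model from a union bound over types and a second moment argument. Their theorem treats symmetric properties whose threshold is given by the expected number of whole configurations. For posets that prediction can fail, even when $|P|=3$ \cite[Theorem 8.2]{FMTZ}.

\subsection{Organisation of the paper}
Section~\ref{sec:intuition} fixes notation and explains the idea of the proof. Section~\ref{sec:upsets} defines $c_\star(P)$ and rewrites it in terms of up-sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:open} contains an open problem. No result of~\cite{FMTZ} is used in the proof.

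\section{Intuition behind the proof}\label{sec:intuition}

\subsection{Notation}
Subsets of $P$ carry the induced order. A set $U\subseteq P$ is an \emph{up-set} if $x\in U$ and $x\leq_P y$ imply $y\in U$. For $S\subseteq P$, let $\min S$ be the set of minimal elements of $S$, and let
\[S^{\uparrow}:=\{y\in P:\ x\leq_P y\text{ for some }x\in S\}.\]
The empty set counts both as an antichain and as an up-set. Logarithms are natural, $0\log0:=0$, and implicit constants depend only on $P$.

The \emph{entropy} of a random variable $X$ taking finitely many values, or of its distribution, is $H(X):=-\sum_x\mathbb{P}(X=x)\log\mathbb{P}(X=x)$. Directly from the definition,
\begin{equation}\label{eq:lower}
H(X)\geq\log(1/q)\qquad\text{if }\ \mathbb{P}(X=x)\leq q\ \text{ for all }x.
\end{equation}
If $I$ is uniform on $[n]$ and independent of $(X_1,\dots,X_n)$, then
\begin{equation}\label{eq:upper}
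H(X_1,\dots,X_n)\leq\sum_{i=1}^nH(X_i)\leq nH(X_I),
\end{equation}
by the subadditivity and the concavity of entropy respectively (see \cite[Chapter 2]{CT}). Apart from these facts we need only Stirling's formula and Chebyshev's inequality.

\subsection{Copies of $P$ as matrices}
Picture a copy of $P$ as a zero--one matrix with a row for each element of $P$ and a column for each point of $[n]$. Informally, both halves of the proof compare rows with columns. Any prescribed $k$ distinct rows survive in $\P(n,e^{-cn})$ with probability $e^{-ckn}$. Hence, if copies are likely to exist, any $k$ rows of a selected copy must carry entropy at least about $ckn$, which is $ck$ per column. The exponent $c_\star(P)$ is the largest $c$ for which a single random column can supply this much entropy to every set of rows. Conversely, given such a random column, we write down columns in the proportions it prescribes and rearrange them in all possible ways. This gives enough copies for one of them to survive.

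\section{Up-sets and shadows}\label{sec:upsets}
The following is the definition from \cite[Definitions 3.2, 6.1, 6.2 and Remark 6.3]{FMTZ}.

\begin{definition}[Shadows and the critical exponent]\label{def:c}
The \emph{shadow} of an antichain $S$ of $P$ in a set $Q\subseteq P$ is $\partial_QS:=\min(S^{\uparrow}\cap Q)$. A \emph{weighting} is a probability distribution $\boldsymbol{\alpha}$ on the antichains of $P$, and $\partial_Q(\boldsymbol{\alpha})$ is the distribution of $\partial_QS$ when $S$ has distribution $\boldsymbol{\alpha}$. The \emph{critical exponent} of $P$ is
\[c_\star(P):=\max_{\boldsymbol{\alpha}}\ \min_{\emptyset\neq Q\subseteq P}\frac{H(\partial_Q(\boldsymbol{\alpha}))}{|Q|}.\]
\end{definition}
\noindent The maximum is attained, since it is that of a continuous function on a simplex.

\begin{lemma}\label{lem:c}
With $W$ ranging over all random up-sets of $P$,
\[c_\star(P)=\max_{W}\ \min_{\emptyset\neq Q\subseteq P}\frac{H(W\cap Q)}{|Q|}.\]
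\end{lemma}
\begin{proof}
In any finite poset, $S\mapsto S^{\uparrow}$ is a bijection from antichains to up-sets, with inverse $U\mapsto\min U$. So choosing a random antichain $S$ amounts to choosing a random up-set $W=S^{\uparrow}$. As $W\cap Q$ is an up-set of $Q$, the random variables $W\cap Q$ and $\partial_QS=\min(W\cap Q)$ determine each other, and so have the same entropy.
\end{proof}

The \emph{columns} of a map $\phi:P\to\P(n)$ are the sets $U_i:=\{x\in P:\ i\in\phi(x)\}$ for $i\in[n]$.

\begin{lemma}\label{lem:columns}
Taking columns is a bijection from the homomorphisms $P\to\P(n)$ to the sequences $(U_1,\dots,U_n)$ of up-sets of $P$. For $Q\subseteq P$, the restriction $\phi|_Q$ has columns $U_1\cap Q,\dots,U_n\cap Q$.
\end{lemma}
\begin{proof}
Any subsets $U_1,\dots,U_n$ of $P$ are the columns of exactly one map, namely $\phi(x)=\{i:\ x\in U_i\}$. The inclusion $\phi(x)\subseteq\phi(y)$ says that every column containing $x$ contains $y$. It therefore holds for all $x\leq_Py$ exactly when all columns are up-sets. The last assertion is immediate.
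\end{proof}

\section{The existence threshold}\label{sec:proof}
Throughout this section we write $c_\star:=c_\star(P)$.

\subsection{Proof of Theorem~\ref{thm:main}, part (i)}
Let $\delta$ be the probability that $\P(n,p)$ contains a copy of $P$. We may assume that $\delta>0$ and $\lambda\leq1$. Condition on a copy being present, and let $\Phi$ be the first one present in some fixed list of all copies of $P$ in $\P(n)$. All probabilities and entropies below refer to this conditioned space.

Let $U_1,\dots,U_n$ be the columns of $\Phi$, and let $I$ be uniform on $[n]$ and independent of $\Phi$. Then $U_I$ is a random up-set, so by Lemma~\ref{lem:c} there is a non-empty $Q\subseteq P$ with $H(U_I\cap Q)\leq c_\star|Q|$. Note that $Q$ is not random: it depends only on the distribution of $\Phi$.

If $\psi$ is a possible value of $\Phi|_Q$, then $\Phi|_Q=\psi$ can occur only when the $|Q|$ distinct sets $\psi(x)$, $x\in Q$, all lie in $\P(n,p)$. Before conditioning this has probability $p^{|Q|}$, and so
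\begin{equation}\label{eq:spread}
\mathbb{P}(\Phi|_Q=\psi)\leq p^{|Q|}/\delta.
\end{equation}
By \eqref{eq:lower}, Lemma~\ref{lem:columns} and \eqref{eq:upper},
\[\log\frac{\delta}{p^{|Q|}}\leq H(\Phi|_Q)=H(U_1\cap Q,\dots,U_n\cap Q)\leq nH(U_I\cap Q)\leq c_\star|Q|n.\]
Thus $\delta\leq\lambda^{|Q|}\leq\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:main}, part (ii)}
We may assume that $\lambda\geq1$ and that the ground set of $P$ is $[N]$, where $N<n$. Fix a random up-set $W$ attaining the maximum in Lemma~\ref{lem:c}. Choose non-negative integers $r_U=\mathbb{P}(W=U)\,n+O(1)$, one for each up-set $U$, whose sum is $n-N$. (For instance, round each $\mathbb{P}(W=U)(n-N)$ down and add the shortfall to $r_\emptyset$.) Let $\F$ be the set of homomorphisms $P\to\P(n)$ whose columns satisfy
\begin{itemize}
\item $U_i=\{i\}^{\uparrow}$ for every $i\in[N]$;
\item each up-set $U$ occurs exactly $r_U$ times among $U_{N+1},\dots,U_n$.
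\end{itemize}
For non-empty $Q\subseteq P$, put $\F_Q:=\{\phi|_Q:\ \phi\in\F\}$.

\begin{claim}\label{claim:induced}
If $\phi,\psi\in\F$ and $\phi(x)=\psi(y)$, then $x=y$. Every member of $\F$ is an induced copy of~$P$.
\end{claim}
\begin{proof}
For every $\phi\in\F$ we have $\phi(x)\cap[N]=\{i:\ i\leq_Px\}$, which contains $x$. So for $\phi,\psi\in\F$, the inclusion $\phi(x)\subseteq\psi(y)$ forces $x\leq_Py$. Antisymmetry gives the first assertion, and taking $\psi=\phi$ gives the second.
\end{proof}

\begin{claim}\label{claim:count}
All members of $\F_Q$ have equally many extensions in $\F$, and $|\F_Q|\geq e^{c_\star|Q|n-O(\log n)}$.
\end{claim}
\begin{proof}
Permuting the last $n-N$ columns acts transitively on $\F$ and commutes with restriction to $Q$. This gives the first assertion. It also shows that $|\F_Q|$ is the number of rearrangements of the sequence $(U_{N+1}\cap Q,\dots,U_n\cap Q)$ arising from any one member of $\F$. A set $T\subseteq Q$ occurs in this sequence $s_T=\beta_Tn+O(1)$ times, where $\beta_T:=\mathbb{P}(W\cap Q=T)$.

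By Stirling's formula, $\log s!=\beta n\log(\beta n/e)+O(\log n)$ whenever $\beta\geq0$ is fixed and $s=\beta n+O(1)$ is a non-negative integer. Hence
\[\log|\F_Q|=\log\frac{(n-N)!}{\prod_Ts_T!}=-n\sum_T\beta_T\log\beta_T+O(\log n)=nH(W\cap Q)+O(\log n),\]
and $H(W\cap Q)\geq c_\star|Q|$ by the choice of $W$.
\end{proof}

Let $X$ count the members of $\F$ contained in $\P(n,p)$, so that $\mathbb{E}X=|\F|p^N$. Given $\phi,\psi\in\F$, put $Q=\{x:\ \phi(x)=\psi(x)\}$. By Claim~\ref{claim:induced}, the images of $\phi$ and $\psi$ share exactly $|Q|$ sets. The events that $\phi$ and $\psi$ are present are therefore independent if $Q=\emptyset$, and in any case hold together with probability $p^{2N-|Q|}$. By Claim~\ref{claim:count}, the number of ordered pairs that agree on all of a given non-empty $Q$ is $|\F|^2/|\F_Q|$. Thus
\[\operatorname{Var}X\leq\sum_{\emptyset\neq Q\subseteq P}\frac{|\F|^2}{|\F_Q|}\,p^{2N-|Q|}.\]
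Chebyshev's inequality, Claim~\ref{claim:count} and the assumption $\lambda\geq1$ now give
\[\mathbb{P}(X=0)\leq\frac{\operatorname{Var}X}{(\mathbb{E}X)^2}\leq\sum_{\emptyset\neq Q\subseteq P}\frac{1}{|\F_Q|\,p^{|Q|}}\leq\sum_{\emptyset\neq Q\subseteq P}\frac{n^{O(1)}}{\lambda^{|Q|}}\leq\frac{n^K}{\lambda}\]
for a suitable $K=K(P)>0$. If $X>0$, then $\P(n,p)$ contains an induced copy of $P$ by Claim~\ref{claim:induced}. \qed

\begin{remark}
Lemma~\ref{lem:columns} also gives the counting result \cite[Theorem 1.1]{FMTZ}, along the lines of the note added in proof there. If $P$ has $m$ antichains, then there are exactly $m^n$ homomorphisms $P\to\P(n)$. As in Claim~\ref{claim:induced}, a homomorphism is an induced copy whenever every set $\{x\}^{\uparrow}$ occurs among its columns, and at most $|P|(m-1)^n$ homomorphisms fail this condition.
\end{remark}

\section{An open problem}\label{sec:open}
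Theorem~\ref{thm:main} leaves a polynomial gap between the range in which copies of $P$ are unlikely and the range in which they are likely.

\begin{question}
For which posets $P$ does $pe^{c_\star(P)n}\to\infty$ already imply that $\P(n,p)$ w.h.p. contains a copy of $P$? For any other posets, how quickly must this quantity grow?
\end{question}

\begin{thebibliography}{99}

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd edition, Wiley, 2006.

\bibitem{Csiszar} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem, \emph{Ann. Probab.} \textbf{12} (1984), 768--793.

\bibitem{EM} A. El Gamal and E.~C. van der Meulen, A proof of Marton's coding theorem for the discrete memoryless broadcast channel, \emph{IEEE Trans. Inform. Theory} \textbf{27} (1981), 120--122.

\bibitem{FMTZ} V. Falgas-Ravry, K. Markstr\"om, A. Treglown and Y. Zhao, Existence thresholds and Ramsey properties of random posets, \emph{Random Structures Algorithms} \textbf{57} (2020), 1097--1133; arXiv:1910.00485. Statement numbers refer to the arXiv version.

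\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} \textbf{194} (2021), 475--495.

\bibitem{GMRSW} V. Guruswami, J. Mosheiff, N. Resch, S. Silas and M. Wootters, Threshold rates for properties of random codes, arXiv:2009.04553.

\bibitem{Kreuter} B. Kreuter, Small sublattices in random subsets of Boolean lattices, \emph{Random Structures Algorithms} \textbf{13} (1998), 383--407.

\bibitem{NEL} P. Noorzad, M. Effros and M. Langberg, The multivariate covering lemma and its converse, arXiv:1508.03349.

\bibitem{Renyi} A. R\'enyi, On random subsets of a finite set, \emph{Mathematica (Cluj)} \textbf{3} (1961), 355--362.

\bibitem{TW} H. Tyagi and S. Watanabe, Strong converse using change of measure arguments, arXiv:1805.04625.

\end{thebibliography}
\end{document}
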